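\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ko}{\mathrm{Ko}}
\newcommand{\Ti}{\mathrm{Ti}}
\newcommand{\Kan}{\mathrm{Kan}}
\newcommand{\tKo}{\widetilde{\mathrm{Ko}}}
\newcommand{\tTi}{\widetilde{\mathrm{Ti}}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
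\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hV}{\widehat{V}}

\begin{document}

\title[Multipliers and TKK algebras]{On multipliers and TKK algebras for non-unital Jordan superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbier and Coulembier showed that the five TKK algebras of a unital Jordan superalgebra form two classes, one consisting of the derivations of the other. We compute all derivations of the Tits and Koecher algebras of an arbitrary Jordan superalgebra. In characteristic zero, the derivations of the Koecher algebra form the extended Koecher algebra of a unital Jordan superalgebra if and only if the original superalgebra is perfect with zero annihilator. This includes all simple superalgebras, and the unital superalgebra can be taken to be a multiplier algebra with a universal property. We also determine which isomorphisms of the unital theory force the existence of a unit.
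\end{abstract}

\maketitle

\section{Introduction}

The constructions of Tits, Kantor and Koecher \cite{Tits, Kantor, Koecher} each turn a Jordan superalgebra $V$ into a $3$-graded Lie superalgebra. Those of Tits and Koecher come in two sizes, according to whether inner derivations or all derivations are placed in degree zero. Altogether one obtains five \emph{TKK algebras}:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\Ti(V)$ & $\Ko(V)$ & $\Kan(V)$\\
\hline
$\tTi(V)$ & $\tKo(V)$ & \\
\hline
\end{tabular}
\end{center}
The main theorem of Barbier and Coulembier \cite{BC} says that, if $V$ has a unit, each row consists of isomorphic algebras and the lower row arises from the upper one by taking derivations. They observed that this breaks down without a unit, already for the simple three-dimensional Kaplansky superalgebra $K$. For general $V$ they determined the derivations of $\Ko(V)$ of degree zero.

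Our purpose is to find the theorem which holds without a unit. We introduce two spaces of operators on $V$, the space $M(V)$ of \emph{multipliers} and the \emph{anticentroid} $N(V)$. For \emph{every} Jordan superalgebra, over any field of characteristic other than $2$ and $3$, we prove in Theorem~\ref{ThmTi} that
\[
\Der(\Ti(V))\;=\;\Der(V)\,\oplus\,\big(\mathfrak{sl}_2\otimes M(V)\big)\,\oplus\,\big(Y_5\otimes N(V)\big),
\]
where $Y_5$ is the five-dimensional simple $\mathfrak{sl}_2$-module. Theorem~\ref{ThmKo} describes $\Der(\Ko(V))$ in the same generality. For unital $V$ we have $M(V)\cong V$ and $N(V)=0$, which recovers the description of the derivations in \cite{BC}.

Whenever $N(V)=0$, the space $M(V)$ is a unital Jordan superalgebra. In characteristic zero this leads to
\[
\Der(\Ko(V))\;\cong\;\tKo(M(V))
\]
for all $V$ with $V^2=V$ and zero annihilator, so in particular for all simple Jordan superalgebras, of any dimension. This range is exact: for no other $V$ is $\Der(\Ko(V))$ graded isomorphic to $\tKo(J)$ with $J$ unital, see Theorem~\ref{ThmPerfect}. The same holds in large characteristic, and for finite dimensional $V$ in every characteristic other than $2$ and $3$. For infinite dimensional $V$ and the finitely many remaining primes we do not know whether the condition $N(V)=0$ can be dropped. We show that this question is equivalent to the solvability of Jordan algebras satisfying $x^4=0$.

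We also settle the converse of the theorem in \cite{BC}. Each of its isomorphisms, taken as an isomorphism of graded algebras, forces $V$ to be unital, with exactly two exceptions, see Theorem~\ref{ThmConverse}. The isomorphism $\Ti(V)\cong\Ko(V)$ holds precisely when $V^2=V$ and the annihilator is zero. The isomorphism $\tKo(V)\cong\Der(\Ko(V))$ forces a unit when $V^2=V$, but it also holds for a non-unital Jordan algebra of dimension four.

Several of the ideas have precedents. The decomposition of a Lie algebra under $\mathfrak{sl}_2$ to produce a Jordan product is due to Tits \cite{Tits}, and derivations of root graded Lie algebras were computed by such decompositions in \cite{Benkart}. Cantarini and Kac \cite{CK} treat a non-unital Jordan superalgebra by adjoining a unit, which yields an $\mathfrak{sl}_2$ of outer derivations. The idea of enlarging a Jordan algebra by means of partially defined derivations of its TKK algebra comes from the theory of algebras of quotients, see \cite{Martinez, GG, SS}, where regularity or nondegeneracy conditions are imposed. Multipliers of JB-algebras were studied in \cite{Edwards}. The universal property of $M(V)$ extends the fact that a unital Jordan algebra represents the actions on itself, see \cite{MPV}. For the vanishing of $N(V)$ we rely on a theorem of Zelmanov \cite{Zelmanov}.

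Section~\ref{SecPrel} fixes notation and recalls the five algebras. The derivations are computed in Section~\ref{SecDer}, and the multiplier superalgebra is the subject of Section~\ref{SecMult}. Section~\ref{SecUnit} treats Kantor's algebra and the converse statements. Section~\ref{SecEx} contains examples.

\section{Jordan superalgebras and their TKK algebras}\label{SecPrel}

The ground field $\mK$ has characteristic other than $2$ and $3$, and dimensions may be infinite. Subspaces and ideals are $\mZ_2$-graded and morphisms are even, whereas $\End$, $\Hom$ and $\Der$ contain maps of both parities.

Formulas are written as for even elements. In general one inserts signs by the Koszul rule, in which linear maps count with their parity. Equivalently, one tensors every super vector space with the Grassmann algebra on countably many generators and reads the formula in the even part, the \emph{Grassmann envelope}. All computations are to be read in this way, unless parities are specified.

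If $\fg=\fg_1\oplus\fg_0\oplus\fg_{-1}$ is a $3$-graded Lie superalgebra, then $\Der(\fg)$ is graded, with degrees between $-2$ and $2$. It contains the \emph{grading derivation}, which acts as $i$ on $\fg_i$. The symbol $\cong$ between graded Lie superalgebras denotes an isomorphism preserving the $\mZ$-grading, unless we say otherwise.

\subsection{Jordan superalgebras}
A Jordan superalgebra is a commutative superalgebra $V$ whose multiplication operators $L_x\colon y\mapsto xy$ satisfy
\begin{equation}\label{eqJ}
[L_x,L_{yz}]+[L_y,L_{zx}]+[L_z,L_{xy}]=0.
\end{equation}
In terms of the symmetric $4$-linear map
\[
Q(x,y,z,w):=(xy)(zw)+(xz)(yw)+(yz)(xw),
\]
this identity reads
\begin{equation}\label{eqQ}
Q(x,y,z,w)=((xy)z)w+((xw)z)y+((yw)z)x.
\end{equation}
The operators $[L_x,L_y]$ span an ideal $\Inn(V)$ of $\Der(V)$. We put
\[
V^2=VV,\quad V^3=VV^2,\quad L_V=\{L_x\mid x\in V\},\quad \Ann(V)=\{x\mid L_x=0\},
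\]
and call $V$ \textbf{perfect} if $V^2=V$. The unital hull $\hV=\mK1\oplus V$ is again a Jordan superalgebra, and restriction identifies $\Inn(\hV)$ with $\Inn(V)$.

\subsection{The algebras of Tits and Koecher}
Let $Y=\mathfrak{sl}_2(\mK)$, with standard basis $e,h,f$ and form $(s,t)=\frac12\tr(\ad s\ad t)$. For a subalgebra $\cD$ of $\Der(V)$ containing $\Inn(V)$, the Lie superalgebra $\Ti(V,\cD)=\cD\oplus(Y\otimes V)$ has brackets
\[
[d,s\otimes x]=s\otimes dx,\qquad [s\otimes x,t\otimes y]=(s,t)[L_x,L_y]+[s,t]\otimes xy.
\]
We set $\Ti(V)=\Ti(V,\Inn(V))$ and $\tTi(V)=\Ti(V,\Der(V))$. The elements $x^+=e\otimes x$, $x^0=\frac12h\otimes x$ and $x^-=f\otimes x$ have degrees $1$, $0$ and $-1$, and satisfy
\begin{equation}\label{eqBr}
[x^+,y^-]=2(xy)^0+2[L_x,L_y],\quad [x^0,y^\pm]=\pm(xy)^\pm,\quad [x^0,y^0]=[L_x,L_y].
\end{equation}

Let $\Der(V,V)\subset\End(V)\oplus\End(V)$ be the algebra of derivations of the Jordan superpair $(V,V)$, with triple products $\{x,y,z\}=2(L_{xy}+[L_x,L_y])z$. Then
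\[
\tKo(V)=V^+\oplus\Der(V,V)\oplus V^-,
\]
where a pair of operators acts on $V^+$ and $V^-$ through its two components, and
\begin{equation}\label{eqKo}
[x^+,y^-]=2\big(L_{xy}+[L_x,L_y],\,-L_{xy}+[L_x,L_y]\big).
\end{equation}
The subalgebra generated by $V^+$ and $V^-$ is the ideal $\Ko(V)$. Separating the symmetric and skew parts of \eqref{eqKo}, we see that $\Ko(V)_0$ is the direct sum of $\{(L_a,-L_a)\mid a\in V^2\}$ and $\{(d,d)\mid d\in\Inn(V)\}$. Hence both $\Ti(V)$ and $\Ko(V)$ are of the form
\[
\fg_H=V^+\oplus\big(H^0\oplus\Inn(V)\big)\oplus V^-,
\]
with brackets \eqref{eqBr}, where
\[
H=V\ \text{ for }\Ti(V),\qquad H=V^2/(V^2\cap\Ann(V))\ \text{ for }\Ko(V).
\]
In both cases there are products $V\times V\to H$ and $H\times V\to V$, and $\Inn(V)$ acts on $H$. The assignment $x^\pm\mapsto x^\mp$, $a^0\mapsto-a^0$, $d\mapsto d$ is an automorphism of $\fg_H$ which reverses the grading.

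\subsection{The algebra of Kantor}\label{SubKan}
Here $\Kan(V)_{-1}=V$ and $\Kan(V)_0=L_V+\Inn(V)\subset\End(V)$, while $\Kan(V)_1$ is spanned by the bilinear maps
\[
P(x,y)=xy,\qquad [L_a,P](x,y)=a(xy)-(ax)y-x(ay).
\]
The brackets are given by evaluation and by the natural action of $\End(V)$. Thus $\Kan(V)$ is generated by $V$ and $P$, and its centre is $\Ann(V)\subset\Kan(V)_{-1}$.

Consider the subalgebra
\[
\fk=\hV^+\oplus\big(V^0\oplus\Inn(V)\big)\oplus V^-=\mK1^+\oplus\Ti(V)
\]
of $\Ti(\hV)$. Identify $V^-$ with $V$, send $g\in\fk_0$ to $\ad g|_{V^-}$, and send $a^+$ to the bilinear map $[[a^+,\cdot],\cdot]$ on $V^-$. This is a surjective morphism $\fk\to\Kan(V)$, under which $1^+\mapsto-2P$, and $a^+\mapsto2[L_a,P]$, $a^0\mapsto-L_a$ for $a\in V$. Its kernel is $R^+\oplus\{a^0+L_a\mid a\in R'\}$, where
\[
R=\{a\in\hV\mid L_a|_V\in\Der(V)\},\qquad R'=\{a\in V\mid L_a\in\Inn(V)\}\subset R.
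\]

\begin{lemma}\label{LemR}
The space $R$ is an ideal of $\hV$. If $R\cap V=0$ and $V$ is not unital, then $R=0$ and $\Kan(V)\cong\fk$.
\end{lemma}
\begin{proof}
The kernel above is an ideal and $[x^0,a^+]=(xa)^+$, so $R$ is an ideal. If $1-u\in R$ with $u\in V$, then $x-ux\in R\cap V$ for all $x\in V$. When $R\cap V=0$, this makes $u$ a unit.
\end{proof}

\subsection{Known results}
We use the following statements from \cite[Sections 4 and 5]{BC}.

\begin{theorem}[Barbier--Coulembier]\label{ThmBC}
Let $V$ be a Jordan superalgebra.
\begin{enumerate}[(1)]
\item If $V$ is unital, then $\Ti(V)\cong\Ko(V)\cong\Kan(V)$ and $\tTi(V)\cong\tKo(V)\cong\Der(\Ko(V))$.
\item The adjoint action identifies $\Der(V,V)$ with $\Der(\Ko(V))_0$.
\item Every derivation of $\tKo(V)$ is inner.
\end{enumerate}
\end{theorem}

\section{Derivations of the TKK algebras}\label{SecDer}

No condition at all is placed on the Jordan superalgebra $V$ in this section.

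\subsection{Multipliers and the anticentroid}

\begin{definition}
An operator $T\in\End(V)$ is a \textbf{multiplier} if, for all $x,y\in V$,
\begin{enumerate}
\item[(M1)] $[T,L_x]\in\Inn(V)$;
\item[(M2)] $[T,L_{xy}]=[L_{Tx},L_y]+[L_{Ty},L_x]$;
\item[(M3)] $[L_x,L_y]\mapsto xT(y)-yT(x)$ defines a linear map $\beta_T\colon\Inn(V)\to V$.
\end{enumerate}
The multipliers form a space $M(V)$. The \textbf{anticentroid} is
\[
N(V)=\{\nu\in\End(V)\mid\nu(xy)=-\nu(x)y\ \text{ for all }x,y\in V\}.
\]
\end{definition}

The identity is a multiplier with $\beta_{\id}=0$. By \eqref{eqJ}, so is each $L_a$, with $\beta_{L_a}(d)=d(a)$.

Let $Y_5\subset\End(Y)$ be the space of self-adjoint operators of trace zero. For $D\in\Der(V)$, $s\in Y$, $T\in M(V)$, $w\in Y_5$ and $\nu\in N(V)$, we define operators on $\Ti(V)$ by
\begin{align*}
D&\colon& d&\mapsto[D,d],& t\otimes x&\mapsto t\otimes Dx,\\
s\otimes T&\colon& d&\mapsto-s\otimes\beta_T(d),& t\otimes x&\mapsto(s,t)[T,L_x]+[s,t]\otimes Tx,\\
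w\otimes\nu&\colon& d&\mapsto0,& t\otimes x&\mapsto w(t)\otimes\nu x.
\end{align*}
Note that $s\otimes L_a=\ad(s\otimes a)$. As before, $T^+$, $T^0$ and $T^-$ stand for $e\otimes T$, $\frac12h\otimes T$ and $f\otimes T$.

\begin{theorem}\label{ThmTi}
For every Jordan superalgebra $V$,
\[
\Der(\Ti(V))=\Der(V)\oplus\big(Y\otimes M(V)\big)\oplus\big(Y_5\otimes N(V)\big).
\]
The natural map $\tTi(V)\to\Der(\Ti(V))$ therefore has kernel $Y\otimes\Ann(V)$ and cokernel $(Y\otimes M(V)/L_V)\oplus(Y_5\otimes N(V))$.
\end{theorem}

\begin{remark}
If $V$ is unital, then clearly $N(V)=0$. Moreover, a multiplier which kills the unit commutes with $L_V$ by (M2), so it is zero. Hence $M(V)=L_V$. At the other extreme, if $V^2=0$ then $M(V)=N(V)=\End(V)$. Lie algebras built from the three $\mathfrak{sl}_2$-modules in the theorem are studied in \cite{BS}.
\end{remark}

In general $Y$ does not act on $\Ko(V)$, and a multiplier has to be replaced by a pair of maps.

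\begin{definition}
Let $H$ be either of the two spaces in Section~\ref{SecPrel}. For linear maps $\lambda\colon V\to H$ and $\rho\colon H\to V$, put
\begin{equation}\label{eqab}
\alpha(x)y=\rho(xy)-x\lambda(y),\qquad \beta([L_x,L_y])=x\lambda(y)-y\lambda(x).
\end{equation}
The space $\cM_H$ consists of the pairs $(\lambda,\rho)$ such that, for all $x\in V$ and $a\in H$,
\begin{enumerate}
\item[(D1)] $\alpha(x)\in\Inn(V)$;
\item[(D2)] $\alpha(ax)=[L_{\rho a},L_x]+[L_{\lambda x},L_a]$;
\item[(D3)] $\beta$ is a well-defined linear map $\Inn(V)\to V$;
\item[(D4)] $\lambda(ax)=\rho(a)x+\alpha(x)a$ in $H$.
\end{enumerate}
The space $\cN_H$ consists of the $\nu\in\End(V)$ such that, for all $x,y\in V$ and $a\in H$,
\[
\nu(ax)=-a\nu(x),\qquad \nu(x)y=\nu(y)x\ \text{ in }H,\qquad [L_{\nu x},L_y]=[L_{\nu y},L_x].
\]
\end{definition}

\begin{theorem}\label{ThmKo}
The derivations of $\fg_H$ of degree $1$ are the maps
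\begin{equation}\label{eqdelta}
x^-\mapsto2(\lambda x)^0+2\alpha(x),\quad a^0\mapsto-(\rho a)^+,\quad d\mapsto-\beta(d)^+,\quad x^+\mapsto0,
\end{equation}
with $(\lambda,\rho)\in\cM_H$ and $\alpha,\beta$ as in \eqref{eqab}. Those of degree $2$ are the maps $x^-\mapsto(\nu x)^+$ with $\nu\in\cN_H$. In particular, for every Jordan superalgebra $V$ and $H=V^2/(V^2\cap\Ann(V))$, the graded components of $\Der(\Ko(V))$ are
\[
\Der(\Ko(V))=\cN_H\oplus\cM_H\oplus\Der(V,V)\oplus\cM_H\oplus\cN_H.
\]
\end{theorem}

Theorem~\ref{ThmKoAdm} will reduce this to ordinary multipliers for a large class of superalgebras.

\subsection{Proofs}
For $\delta\in\End(\fg_H)$, put $c(u,v)=\delta[u,v]-[\delta u,v]-[u,\delta v]$.

\begin{lemma}\label{LemRed}
Suppose that $\delta$ has degree $1$ or $2$, and that $c(u,V^-)=0$ for all $u\in V^+\oplus H^0\oplus V^-$. Then $c(u,\fg_H)=0$ for all $u$ in the subalgebra generated by $V^+$ and $V^-$.
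\end{lemma}
\begin{proof}
The Jacobi identity gives
\begin{equation}\label{eqcoc}
\sum_{\mathrm{cyclic}}\big(c([u,v],w)+[c(u,v),w]\big)=0.
\end{equation}
For the triple $x^+,y^-,z^-$ this becomes $c([L_x,L_y],z^-)=c([L_x,L_z],y^-)$. A trilinear map which is skew in $x,y$ and symmetric in $y,z$ is zero, so $c(\fg_H,V^-)=0$. For reasons of degree we then also have $c(V^+,\fg_H)=0$. Finally, \eqref{eqcoc} shows that the elements $u$ with $c(u,\fg_H)=0$ form a subalgebra.
\end{proof}

\begin{lemma}\label{LemN}
We have $N(V)\subset\cN_H$, with equality for $H=V$.
\end{lemma}
\begin{proof}
For $\nu\in N(V)$ we have $L_{\nu x}=-\nu L_x=L_x\nu$. Hence $\nu(x)y=-\nu(xy)$ and $[L_{\nu x},L_y]=-\nu(L_xL_y+L_yL_x)$ are symmetric in $x,y$. For $H=V$, the first condition on $\cN_H$ is the definition of $N(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmKo}]
Any linear map $\delta$ of degree $1$ has the form \eqref{eqdelta}, for four linear maps $\lambda,\rho$, $\alpha\colon V\to\Inn(V)$ and $\beta\colon\Inn(V)\to V$. By \eqref{eqBr}, the equations $c(x^-,y^-)=0$ and $c(y^+,x^-)=0$ read
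\begin{align*}
\alpha(x)y-\lambda(x)y&=\alpha(y)x-\lambda(y)x,\\
\rho(xy)+\beta([L_y,L_x])&=\lambda(x)y+\alpha(x)y.
\end{align*}
Symmetrising the second in $x,y$ and using the first gives the formula for $\alpha$ in \eqref{eqab}, and then the formula for $\beta$ follows. Conversely, \eqref{eqab} implies both equations. Next, $c(a^0,x^-)=0$ reads
\[
\lambda(ax)^0+\alpha(ax)=(\rho(a)x)^0+[L_{\rho a},L_x]-[L_a,L_{\lambda x}]+(\alpha(x)a)^0,
\]
and its two components are (D2) and (D4).

So the stated conditions are necessary. By Lemma~\ref{LemRed} they are sufficient for $\Ko(V)$, while for $\Ti(V)$ only $c(a^0,b^0)$ remains to be checked. For $H=V$, condition (D4) says exactly that $\nu=\lambda-\rho$ lies in $N(V)$. Therefore $c(a^0,b^0)=(b\nu(a)-a\nu(b))^+=0$.

A map of degree $2$ is given by $x^-\mapsto(\nu x)^+$ for some $\nu\in\End(V)$. Here $c(V^+,V^-)$ and $c(H^0,H^0)$ vanish for reasons of degree. The equations $c(a^0,x^-)=0$ and $c(x^-,y^-)=0$ are those defining $\cN_H$, and Lemma~\ref{LemRed} applies again.

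Negative degrees are obtained from the automorphism which reverses the grading. For $\Ko(V)$, degree zero is Theorem~\ref{ThmBC}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTi}]
The algebra $Y$ acts on $\Ti(V)$ by the derivations $s\otimes\id$. So $\Der(\Ti(V))$ is a $Y$-submodule of
\begin{multline*}
\End(\Ti(V))=\End(\Inn(V))\oplus\big(Y\otimes\Hom(\Inn(V),V)\big)\\
\oplus\big(Y^*\otimes\Hom(V,\Inn(V))\big)\oplus\big(\End(Y)\otimes\End(V)\big).
\end{multline*}
The form identifies $Y^*$ with $Y$, and $\End(Y)=\mK\oplus\ad Y\oplus Y_5$. The modules $\mK$, $Y$ and $Y_5$ are absolutely simple, since their highest weights $0$, $2$ and $4$ are smaller than any positive characteristic we allow. Hence $\Der(\Ti(V))$ is the sum of three isotypic components. Each is the tensor product of a simple module with a subspace of the multiplicity space, and this subspace can be found by testing a single non-zero vector of the simple module.

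An invariant endomorphism is of the form $D'\oplus(\id\otimes D)$. Applying it to $[x^+,y^-]$, we see that it can only be a derivation if $D\in\Der(V)$ and $D'=[D,\cdot]$. These maps are indeed derivations.

The multiplicity space of $Y$ consists of triples $(T,\alpha,\beta)$, where $s\otimes(T,\alpha,\beta)$ acts by
\[
d\mapsto-s\otimes\beta(d),\qquad t\otimes x\mapsto(s,t)\alpha(x)+[s,t]\otimes Tx.
\]
For $s=e$ this is the map \eqref{eqdelta} with $\lambda=\rho=T$. By Theorem~\ref{ThmKo}, it is a derivation if and only if $T\in M(V)$, $\alpha(x)=[T,L_x]$ and $\beta=\beta_T$.

Finally, $w=-\frac12(\ad e)^2\in Y_5$ sends $f$ to $e$ and kills $e$ and $h$. By Theorem~\ref{ThmKo} and Lemma~\ref{LemN}, the map $w\otimes\nu$ is a derivation if and only if $\nu\in N(V)$.
\end{proof}

\section{The multiplier superalgebra}\label{SecMult}

By Theorem~\ref{ThmTi}, the algebra $\Der(\Ti(V))$ is $3$-graded if and only if $N(V)=0$. We now show that it is then a TKK algebra, and we study when this happens.

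\subsection{Structure and universal property}

\begin{theorem}\label{ThmM}
Suppose that $N(V)=0$. Then $M(V)$ is a Jordan superalgebra with unit $\id$ for the product
\[
(S*T)(x)=S(Tx)-\beta_T([S,L_x]),
\]
and $T*L_x=L_{Tx}$. The map $D\mapsto[D,\cdot]$ identifies $\Der(V)$ with a subalgebra of $\Der(M(V))$ containing $\Inn(M(V))$, and
\[
\Der(\Ti(V))=\Ti(M(V),\Der(V)).
\]
\end{theorem}

\begin{theorem}\label{ThmPerfect}
For a Jordan superalgebra $V$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\Der(\Ko(V))\cong\tKo(J)$ for some unital Jordan superalgebra $J$.
\item $V$ is perfect, $\Ann(V)=0$ and $N(V)=0$.
\end{enumerate}
The condition $N(V)=0$ can be omitted from (2) if the characteristic is zero or sufficiently large, or if $\dim V<\infty$. When (2) holds,
\[
\Der(\Ko(V))\cong\tKo(M(V)).
\]
Moreover, for every Jordan superalgebra $B$ containing $V$ as an ideal, the map $x\mapsto L_x$ then extends to a unique morphism $B\to M(V)$.
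\end{theorem}

\begin{remark}
The kernel of $B\to M(V)$ meets $V$ trivially. So, under (2), $M(V)$ is the largest Jordan superalgebra which contains $V$ as an essential ideal.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ThmM}]
We follow the argument of Tits \cite{Tits}. The bracket on $\Der(V)\oplus(Y\otimes M(V))$ is $Y$-equivariant. Up to scalars, the form and the bracket are the only equivariant maps from $Y\otimes Y$ to $\mK$ and to $Y$. Hence there are bilinear operations such that
\[
[D,s\otimes T]=s\otimes(D\cdot T),\qquad [s\otimes S,t\otimes T]=(s,t)\langle S,T\rangle+[s,t]\otimes(S*T),
\]
where $\langle S,T\rangle\in\Der(V)$ is skew and $*$ is commutative. Evaluating $[D,T^+]$ on $x^0$ gives $D\cdot T=[D,T]$. Evaluating $(S*T)^+=[S^0,T^+]$ on $x^0$ gives
\[
-((S*T)x)^+=-(STx)^++\beta_T([S,L_x])^+,
\]
which is the stated formula. It yields $\id*T=T$ and $(T*L_a)x=T(ax)-[T,L_x]a=xT(a)$.

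The Jacobi identity for $D,S^0,T^+$ shows that $[D,\cdot]$ is a derivation of $*$. For $T_1^0,T_2^0,T_3^+$ it shows that $\langle T_1,T_2\rangle$ acts on $M(V)$ as the commutator of the multiplications by $T_1$ and $T_2$. For $T_1^0,T_2^+,T_3^-$, its component in $\Der(V)$ is
\[
\langle T_1,T_2*T_3\rangle+\langle T_2,T_3*T_1\rangle+\langle T_3,T_1*T_2\rangle=0.
\]
Thus $M(V)$ satisfies \eqref{eqJ}.

It remains to see that $\Der(V)$ acts faithfully. If $[D,M(V)]=0$, then $L_{Dx}=[D,L_x]=0$ for all $x$. So $D(xy)=0=-D(x)y$, and $D\in N(V)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPerfect}]
Assume (1). The elements $1^\pm\in\tKo(J)$ give derivations $\delta_\pm$ of $\Ko(V)$ of degree $\pm1$. Their bracket is twice the grading derivation, because $\tKo(J)_0$ has only one element inducing the grading. The centre and the abelianisation of $\Ko(V)$ are graded modules over $\Der(\Ko(V))$ which vanish in degree zero. So $\delta_\pm$ act on them as zero, hence so does the grading derivation, and both modules are zero. This gives $\Ann(V)=0$ and $V=V^3$. Now $\Ko(V)=\Ti(V)$, and $N(V)=0$ since $\tKo(J)$ is $3$-graded.

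Assume (2). Then $\Ko(V)=\Ti(V)$, and we identify $V$ with the ideal $L_V$ of $M(V)$. As this ideal is perfect, a derivation $\Delta$ of $M(V)$ restricts to some $D\in\Der(V)$. The derivation $\Delta'=\Delta-[D,\cdot]$ kills $L_V$, so
\[
L_{(\Delta'T)x}=(\Delta'T)*L_x=\Delta'(L_{Tx})=0,
\]
and $\Delta'=0$. Hence $\Der(M(V))=\Der(V)$. By Theorems~\ref{ThmM} and~\ref{ThmBC}(1),
\[
\Der(\Ko(V))=\tTi(M(V))\cong\tKo(M(V)).
\]

Let $V$ be an ideal of $B$, and put $T_b=L_b|_V$ for $b\in B$. Condition (M2) for $T_b$ is \eqref{eqJ} in $B$, and (M1) follows from it because $V$ is perfect. If $D$ is a derivation of $B$ with $D(B)\subset V$, then $[D|_V,T_b]=L_{Db}|_V$. As $\Ann(V)=0$, the element $Db$ depends only on $D|_V$. This proves (M3), and shows that $\beta_{T_b}(D|_V)=Db$ whenever $D|_V$ is inner. Taking $D=[L_a,L_x]$ with $a\in B$ and $x\in V$, we find
\[
(T_a*T_b)x=a(bx)-[L_a,L_x]b=(ab)x.
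\]
So $b\mapsto T_b$ is a morphism. Any morphism $\phi$ extending $x\mapsto L_x$ satisfies $L_{\phi(b)x}=\phi(b)*L_x=L_{bx}$, whence $\phi(b)=T_b$.

The claim about omitting $N(V)=0$ is contained in Proposition~\ref{PropAdm} below.
\end{proof}

\subsection{Vanishing of the anticentroid}
The anticentroid is governed by fourth powers. Write $\im Q$ for the span of the values of $Q$ on $V$, and put $\ker Q=\{u\in V\mid Q(V,V,V,u)=0\}$.

\begin{definition}
We call $V$ \textbf{admissible} if $\im Q=V$ or $\ker Q=0$.
\end{definition}

Recall that $V$ is solvable if the series $V\supset V^2\supset(V^2)^2\supset\cdots$ reaches zero. A Jordan algebra is nondegenerate if $U_u=2L_u^2-L_{u^2}$ vanishes only for $u=0$.

\begin{proposition}\label{PropAdm}
An admissible Jordan superalgebra has $N(V)=0$. The following are admissible:
\begin{enumerate}[(1)]
\item perfect Jordan superalgebras, and those without non-zero solvable ideals, provided that the characteristic is zero, or exceeds a certain absolute constant, or that $\dim V<\infty$;
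\item finite dimensional Jordan algebras with $\Ann(V)=0$;
\item nondegenerate Jordan algebras.
\end{enumerate}
\end{proposition}

\begin{remark}\label{RemNil}
The proof of (1) works over any field over which the Jordan algebras satisfying $x^4=0$ are solvable. That property is also necessary for omitting $N(V)=0$ from Theorem~\ref{ThmPerfect}.

Indeed, suppose it fails, and let $F$ be the free Jordan algebra with $x^4=0$ on $x_1,x_2,\dots$. The direct limit $W$ of $F\to F\to\cdots$ along $x_i\mapsto x_{2i-1}x_{2i}$ is perfect, and it is non-zero because $F$ is not solvable. By \eqref{eqQ}, the inclusion $wW\subset\Ann(W)$ implies $wW^3=0$. After dividing by $\Ann(W)$, we may thus assume $\Ann(W)=0$. Give $V=W\oplus W$ the product $(a,b)(a',b')=(bb',aa')$. The operators $L_xL_{x^2}$ and $L_{x^2}L_x$ vanish identically for $W$, and hence for $V$. So $V$ is a perfect Jordan algebra with zero annihilator, and $(a,b)\mapsto(a,-b)$ lies in $N(V)$.
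\end{remark}

We need two published results. Zelmanov \cite{Zelmanov} proved that, over a field of characteristic zero, a Jordan algebra satisfying an identity $x^n=0$ is solvable. By a theorem of Albert, see \cite[Chapter V]{Jacobson}, the multiplications by a finite dimensional nil Jordan algebra on any Jordan bimodule generate a nilpotent associative algebra.

\begin{lemma}\label{LemQ}
The spaces $\im Q$ and $\ker Q$ are ideals of $V$, and their product is zero. If $u\in V$ satisfies $uV^2=0$, then $u\in\ker Q$.
\end{lemma}
\begin{proof}
Put $q_a=L_aL_{a^2}=L_{a^2}L_a=\frac13Q(a,a,a,\cdot)$. By \eqref{eqQ},
\begin{equation}\label{eqqa}
Q(a,x,a^2,y)=q_a(x)y+q_a(y)x+q_a(xy).
\end{equation}
For $x=a$ this gives
\[
a^4y=Q(a,a,a^2,y)-2q_a(ay)=Q(a,a,a^2,y)-2aq_a(y).
\]
So $a^4y$ lies in $\im Q$, and it vanishes for $y\in\ker Q$. Polarising in $a$, we find that $\im Q$ is an ideal which annihilates $\ker Q$. For $y\in\ker Q$, equation \eqref{eqqa} now reduces to $q_a(xy)=0$, so $xy\in\ker Q$. The last claim follows from $q_a(u)=a(a^2u)$.
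\end{proof}

\begin{lemma}\label{LemAnti}
Let each of $I$ and $I'$ be an ideal of $\hV$, or a quotient of two such ideals. Suppose that a linear map $\nu\colon I\to I'$ satisfies $\nu(ux)=-\nu(u)x$ for all $u\in I$ and $x\in V$. Then
\[
\nu(Q(V,V,V,I))=0=Q(V,V,V,\nu(I)).
\]
\end{lemma}
\begin{proof}
By definition, the operator $Q(x,y,z,\cdot)$ is a sum of products of two multiplications, so it commutes with $\nu$. By \eqref{eqQ}, it is a sum of products of one or three multiplications, so it also anticommutes with $\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropAdm}]
By Lemma~\ref{LemAnti}, any $\nu\in N(V)$ kills $\im Q$ and takes values in $\ker Q$. This proves the first claim.

(1) The map $Q$ vanishes identically on $V/\im Q$ and on $\ker Q$. So it suffices to show that a Jordan superalgebra $W$ with $Q=0$ is solvable, under each of the three assumptions.

The Grassmann envelope of $W$ is a Jordan algebra with $x^4=0$, and $W$ is solvable if its envelope is. Apply Zelmanov's theorem to the free Jordan algebra with $x^4=0$ over $\mathbb{Q}$, of countable rank. It shows that solvability of some fixed length is a consequence over $\mathbb{Q}$ of commutativity, \eqref{eqJ} and $Q=0$. All these identities are multilinear with integer coefficients, and the deduction involves finitely many denominators. This settles characteristic zero and large characteristic.

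If $\dim W<\infty$, we pass to the last term of the derived series and assume $W=W^2$. Then $W_{\bar1}=W_{\bar0}W_{\bar1}$ with $W_{\bar0}$ nil, so $W_{\bar1}=0$ by Albert's theorem. The same theorem now gives $W_{\bar0}=0$.

(2) By Lemma~\ref{LemQ}, the ideal $\ker Q$ is a bimodule over the nil algebra $V/\im Q$. If it were non-zero, it would meet $\Ann(V)$ non-trivially, by Albert's theorem.

(3) Let $u\in\ker Q$. The vanishing of $Q(u,u,u,\cdot)$ and $Q(u,u,u^2,\cdot)$, together with \eqref{eqQ}, gives
\[
u^4=0,\qquad L_uL_{u^2}=0,\qquad L_{u^3}=-2L_u^3,\qquad L_{u^2}^2=-2L_{u^3}L_u.
\]
Hence $L_u^5=0$ and $U_{u^3}=8L_u^6=0$, so $u^3=0$. Then $U_{u^2}=2L_{u^2}^2=0$, so $u^2=0$. Thus the ideal $\ker Q$ has square zero, which gives $U_u=0$ and $u=0$.
\end{proof}

\subsection{The Koecher algebra of an admissible superalgebra}
Put
\[
M_0(V)=\{T\in M(V)\mid T(V)\subset V^2,\ T(\Ann(V))=0\}.
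\]
For $T\in M_0(V)$, the derivations $T^\pm$ of $\Ti(V)$ induce derivations of its subquotient $\Ko(V)$.

\begin{theorem}\label{ThmKoAdm}
If $V$ is admissible, then
\[
\Der(\Ko(V))=M_0(V)^+\oplus\Der(V,V)\oplus M_0(V)^-.
\]
So the natural map $\tKo(V)\to\Der(\Ko(V))$ is an isomorphism if and only if $x\mapsto L_x$ is a bijection $V\to M_0(V)$.
\end{theorem}

\begin{remark}
We always have $\Hom(V/V^2,\Ann(V))\subset N(V)\subset\cN_H$. Together with Proposition~\ref{PropAdm}, this shows that for a finite dimensional Jordan algebra each of $\Der(\Ti(V))$ and $\Der(\Ko(V))$ is $3$-graded if and only if $V^2=V$ or $\Ann(V)=0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ThmKoAdm}]
By Theorem~\ref{ThmKo}, we must show that $\cN_H=0$ and that each $(\lambda,\rho)\in\cM_H$ is induced by a unique $T\in M_0(V)$. Put $Z=V^2\cap\Ann(V)$, and regard $\mu=\lambda-\rho$ as a map $V^2\to V/Z$. By \eqref{eqab}, condition (D4) says that $\mu(ax)=-\mu(a)x$. So Lemma~\ref{LemAnti} applies to $\mu$.

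Suppose first that $\im Q=V$. Then $V$ is perfect, $\mu=0$ and $\cN_H=N(V)=0$. The composite $T$ of $V\to H$ and $\rho$ is the unique operator inducing the pair, and (D1)--(D3) become (M1)--(M3).

Suppose next that $\ker Q=0$. By Lemma~\ref{LemQ}, no non-zero element annihilates $V^2$. In particular $Z=0$, and again $\mu=0$. So $T=\lambda$ maps $V$ into $V^2$ and restricts to $\rho$. Conditions (D1) and (D3) give (M1) and (M3). Condition (D2) says that the inner derivation
\[
E(x,y)=[T,L_{xy}]-[L_{Tx},L_y]-[L_{Ty},L_x]
\]
vanishes for $x\in V^2$. Since $[T,L_z]$ is a derivation, we have
\[
T((xy)z)+y(zT(x))+x(zT(y))=xT(yz)+yT(zx)+zT(xy),
\]
and therefore
\[
E(x,y)z=\sum_{\mathrm{cyclic}}\big(xT(yz)-(yz)T(x)\big).
\]
This is symmetric in $x,y,z$, so $E(x,y)$ kills $V^2$ for all $x,y\in V$. The image of a derivation which kills $V^2$ annihilates $V^2$. Hence $E(x,y)=0$, which is (M2).

Still assuming $\ker Q=0$, let $\nu\in\cN_H$. For $a\in V^2$ and $x\in V$ we have $\nu(ax)=-a\nu(x)=-\nu(a)x$. Lemma~\ref{LemAnti} gives $\nu(V^2)=0$. Then $\nu(V)$ annihilates $V^2$, so $\nu=0$.
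\end{proof}

\section{The role of the unit}\label{SecUnit}

We now ask which parts of Theorem~\ref{ThmBC}(1) characterise unital superalgebras. As a preparation we compute the derivations of $\Kan(V)$, under the assumption that $L_x$ is a derivation only for $x=0$.

\subsection{Derivations of the Kantor algebra}

\begin{proposition}\label{PropKan}
Let $V$ be non-unital with $R\cap V=0$, and identify $\hV$ with $\mK\,\id\oplus L_V\subset M(V)$. Then $\Der(\Kan(V))$ is the subalgebra
\[
N(V)\oplus M(V)^+\oplus\big(\hV^0\oplus\Der(V)\big)\oplus V^-
\]
of $\Der(\Ti(V))$, where $N(V)$ stands for the component of degree $2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{LemR} we have $R=0$ and $\Kan(V)\cong\fk$. In particular $\fk$ acts faithfully on its ideal $\Ti(V)$, so $\fk\subset\Der(\Ti(V))$.

We claim that every derivation $\delta$ of $\fk$ preserves $\Ti(V)$. Since $V^+\oplus\fk_0\subset[\fk,\fk]\subset\Ti(V)$, only $\delta(V^-)$ has to be considered, and only for $\delta$ of degree $2$. Then $\delta(x^-)=(\nu x)^+$, where $\nu\colon V\to\hV$ satisfies $\nu(xy)=-\nu(x)y$. We may take $\nu$ of fixed parity. Its image $I$ is an ideal of $\hV$, and Lemma~\ref{LemAnti} gives $\nu(\im Q)=0$ and $Q(V,V,V,I)=0$.

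Suppose that $1-u\in I$ for some even $u\in V$. From $Q(u,u,u,1-u)=0$ we get $u^3=u^4$. So $\varepsilon=u^3$ satisfies $\varepsilon^2=\varepsilon$, and $1-\varepsilon=(1-u)(1+u+u^2)\in I$. From $Q(\varepsilon,\varepsilon,\varepsilon,I)=0$ we get $L_\varepsilon^2I=0$, and so $\varepsilon I=0$, because $L_\varepsilon=3L_\varepsilon^2-2L_\varepsilon^3$. Choose a homogeneous $b\in V$ with $\nu(b)=1-\varepsilon$, and put $a=(1-\varepsilon)b\in I\cap V$. Then $\nu(a)=1-\varepsilon$, and $\nu(a^{k+1})=\pm a^k$ for $k\geq1$. If $a$ is odd, then $a^2=0$. If $a$ is even, then $\nu(a^4)=0$ gives $a^3=0$, and again $a^2=0$. In both cases $a=\pm\nu(a^2)=0$, contradicting $\nu(a)\neq0$. So $I\subset V$, which proves the claim.

If $g$ is the restriction of $\delta$ to $\Ti(V)$, the Leibniz rule gives $\delta(v)=[g,v]$ in $\Der(\Ti(V))$, for all $v\in\fk$. Hence $\Der(\fk)$ is the normaliser of $\fk$ in $\Der(\Ti(V))$, which consists of all $g$ with $[e\otimes\id,g]\in\fk$. The result now follows from Theorem~\ref{ThmTi}.
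\end{proof}

\subsection{Comparison of the five algebras}

\begin{theorem}\label{ThmConverse}
Let $V$ be a Jordan superalgebra.
\begin{enumerate}
\item[(a)] $\Ti(V)\cong\Ko(V)$ if and only if $V$ is perfect and $\Ann(V)=0$.
\item[(b)] Each of the following holds if and only if $V$ is unital:
\begin{enumerate}
\item[(1)] $\Kan(V)\cong\Ko(V)$;
\item[(2)] $\Kan(V)\cong\Ti(V)$;
\item[(3)] $\tTi(V)\cong\tKo(V)$;
\item[(4)] $\tTi(V)\cong\Der(\fg)$, for $\fg$ any one of $\Ti(V)$, $\Ko(V)$ and $\Kan(V)$;
\item[(5)] $\tKo(V)\cong\Der(\Ti(V))$;
\item[(6)] $\tKo(V)\cong\Der(\Kan(V))$;
\item[(7)] $\tKo(V)\cong\Der(\Ko(V))$ and $V$ is perfect.
\end{enumerate}
\item[(c)] If $\dim V<\infty$, then (a) and (1)--(3) remain valid for isomorphisms which need not respect the $\mZ$-grading.
\end{enumerate}
\end{theorem}

\begin{remark}
Perfectness cannot be removed from (7), see Subsection~\ref{SubFour}. Nor can finite dimensionality be removed from (c). If $V$ is even and infinite dimensional with $V^2=0$, then $\Ti(V)$, $\Ko(V)$ and $\Kan(V)$ are abelian of the same dimension.
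\end{remark}

\begin{proof}[Proof of (a) and (b)]
If $\Ti(V)\cong\Ko(V)$, then $\Ti(V)_0$ equals $[V^+,V^-]$ and meets the centre trivially. This means $V^2=V$ and $\Ann(V)=0$. Conversely, these conditions make the two choices of $H$ agree. This proves (a).

For unital $V$, statements (1)--(7) follow from Theorem~\ref{ThmBC}(1). We show that each of them produces a unit.

(1) For $a\in R\cap V$ we have $[[a^+,V^-],V^-]=0$ in $\Ko(V)$. No non-zero element of $\Kan(V)_1$ has this property, so $R\cap V=0$. Suppose that $V$ is not unital, so that $\Kan(V)\cong\fk$ by Lemma~\ref{LemR}. Applying $\fk_0$ repeatedly to $\fk_1$ and to $\fk_{-1}$ produces the chains
\[
\hV\supset V\supset V^2\qquad\text{and}\qquad V\supset V^2\supset V^3.
\]
These are interchanged by the grading-reversing automorphism inherited from $\Ko(V)$. Hence $V/V^2$ and $V^2/V^3$ both have dimension one. But $\fg_{-1}/[\fg_0,\fg_{-1}]$ equals $V/V^2$ for $\fg=\fk$ and $V/V^3$ for $\fg=\Ko(V)$, a contradiction.

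(2) The space $\Kan(V)_0$ equals $[\Kan(V)_1,\Kan(V)_{-1}]$ and meets the centre trivially. As in (a), we obtain $\Ti(V)=\Ko(V)$, so (1) holds.

(3), (4) The gradings of $\tKo(V)$ and $\Der(\fg)$ are induced by elements of degree zero. So the grading of $\tTi(V)$ is induced by some $a^0+D$. Acting on $V^\pm$ gives $L_a+D=\id=L_a-D$, and $a$ is a unit.

(5) The bracket of $e\otimes\id$ and $f\otimes\id$ is twice the grading derivation. So there are even $u,v\in V$ with $[u^+,v^-]=2(\id,-\id)$ in $\tKo(V)$. By \eqref{eqKo}, the product $uv$ is a unit.

(6) Put $\fG=\Der(\Kan(V))$, and recall that $\Kan(V)$ is generated by $V$ and $P$. A non-zero $\delta\in\fG_{-1}$ kills $V$, so $\delta P\neq0$ and $[\delta,\ad P]=\ad(\delta P)\neq0$. In $\tKo(V)$ the space $\Ann(V)^-$ commutes with $V^+$. Hence $\Ann(V)=0$, and $\Kan(V)$ embeds as an ideal in $\fG$. If $\delta\in\fG_1$ satisfies $[[\delta,V],V]=0$, then it kills $V$ as well as $P$, so $\delta=0$. As in (1), it follows that $R\cap V=0$.

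Suppose that $V$ is not unital. Since $\fG$ is $3$-graded, Proposition~\ref{PropKan} gives $N(V)=0$ and $(\fG_1,\fG_{-1})=(M(V)^+,V^-)$. By Theorem~\ref{ThmM}, every $T^0$ with $T\in M(V)$ acts as a derivation of this Jordan superpair. As $\fG\cong\tKo(V)$, all such derivations are induced by $\fG_0$, so they preserve $\Kan(V)_1=\hV^+$. From $[T^0,\id^+]=T^+$ we get $M(V)=\hV$. So $\Kan(V)$ is the subalgebra generated by $\fG_1$ and $\fG_{-1}$. Then (1) holds, a contradiction.

(7) A derivation of $\Ko(V)$ of degree $1$ which commutes with $\ad V^-$ maps $V^-$ to central elements of degree zero, so it vanishes. Comparing with $\Ann(V)^+\subset\tKo(V)$, we find $\Ann(V)=0$. By (a), statement (5) holds.
\end{proof}

\begin{proof}[Proof of (c)]
For (a) it suffices to compare dimensions. For (3), Theorem~\ref{ThmBC}(3) shows that the grading derivation of $\tTi(V)$ is inner, and we conclude as above.

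Now let $\fg=\Kan(V)$ be isomorphic, as a Lie superalgebra, to $\Ti(V)$ or to $\Ko(V)$. The centre of $\fg$ is $\Ann(V)$, while the other two centres contain two copies of it. So $\Ann(V)=0$. The abelianisations of $\fg$, $\Ti(V)$ and $\Ko(V)$ are
\[
V/V^2\oplus\hV/(V+R),\qquad Y\otimes V/V^2,\qquad V/V^3\oplus V/V^3.
\]
Put $k=\dim V/V^2$ and $l=\dim\hV/(V+R)\leq1$. In the case of $\Ti(V)$ we get $3k=k+l$, so $k=0$ and $\Ti(V)=\Ko(V)$.

It remains to treat $\Ko(V)$. From $2\dim V/V^3=k+l$ we find that either $k=l=0$, or $k=l=1$ and $V^2=V^3$. By Subsection~\ref{SubKan}, equality of the total dimensions means
\[
\dim R+\dim R'=1+k.
\]
If $k=l=0$, then $R$ is a line not contained in $V$, and $V$ is unital by Lemma~\ref{LemR}.

Assume $k=l=1$, so that $R\subset V$. Comparing parities in the abelianisations, we can write $V=\mK x\oplus V^2$ with $x$ even. As $V^2=V^3$ and $[L_x,L_x]=0$, the space $\Ko(V)_0$ is spanned by $[V^+,(V^2)^-]$ and $[(V^2)^+,V^-]$. So the second and third terms of the lower central series of $\Ko(V)$ coincide, and the same must hold for $\fg$. In degree zero, $[\fg,\fg]$ contains $L_x$, whereas $[\fg,[\fg,\fg]]$ lies in $L_{V^2}+\Inn(V)$. Therefore $R'\not\subset V^2$. Since $R'\subset R$ and $\dim R+\dim R'=2$, the ideal $R=R'$ is a line with $R\cap V^2=0$. But then $RV\subset R\cap V^2=0$, contradicting $\Ann(V)=0$.
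\end{proof}

\section{Examples}\label{SecEx}

\subsection{Non-unital simple Jordan superalgebras}
Let $V$ be simple and non-unital, of any dimension. Assume that $Q\neq0$, so that $V$ is admissible by Lemma~\ref{LemQ}. By Proposition~\ref{PropAdm}, this assumption is automatic in characteristic zero and in finite dimension.

The ideal $R\cap V$ is zero. Otherwise $a(xy)=(ax)y+x(ay)$ would hold identically, and symmetrising in $a,x$ would give $V^3=0$. By Theorem~\ref{ThmPerfect} and Proposition~\ref{PropKan}, all the algebras below are graded subalgebras of $\tKo(M(V))$, with the following components.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & degree $1$ & degree $0$ & degree $-1$\\
\hline\hline
$\Ti(V)=\Ko(V)$ & $V$ & $V\oplus\Inn(V)$ & $V$\\
\hline
$\Kan(V)$ & $\hV$ & $V\oplus\Inn(V)$ & $V$\\
\hline
$\tTi(V)$ & $V$ & $V\oplus\Der(V)$ & $V$\\
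\hline
$\tKo(V)$ & $V$ & $M(V)\oplus\Der(V)$ & $V$\\
\hline
$\Der(\Kan(V))$ & $M(V)$ & $\hV\oplus\Der(V)$ & $V$\\
\hline
$\Der(\Ko(V))$ & $M(V)$ & $M(V)\oplus\Der(V)$ & $M(V)$\\
\hline
\end{tabular}
\end{center}

\subsection{The Kaplansky superalgebra}
The superalgebra $K$ has an even basis vector $a$ and odd basis vectors $\xi_1,\xi_2$, with $a^2=a$, $a\xi_i=\frac12\xi_i$ and $\xi_1\xi_2=a$. We claim that $M(K)=\widehat{K}$.

Let $T$ be a multiplier. Since $L_a$ is invertible, we may subtract an element of $L_K$ and assume $Ta=0$. Then (M2) gives $[T,L_a]=0$, so $T$ preserves $K_{\bar1}$. For odd $\xi$ and $\eta$, evaluate (M2) for the pair $a,\xi$ on $\eta$. The result is $\xi\,T(\eta)=T(\xi)\,\eta$, which forces $T$ to be scalar on $K_{\bar1}$. So $T$ is a multiple of $\id-L_a$, which proves the claim. Therefore
\[
\Der(\Ko(K))\cong\tKo(\widehat{K}),
\]
in every characteristic other than $2$ and $3$. The $\mathfrak{sl}_2$ of outer derivations, which makes $K$ a counterexample in \cite{BC}, is $Y\otimes M(K)/L_K$.

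\subsection{A non-unital algebra with $\tKo(V)\cong\Der(\Ko(V))$}\label{SubFour}
Let $V$ be spanned by the $3\times3$ matrix units $a=E_{11}$, $m=E_{12}$, $n=E_{13}$ and $z=E_{23}$, with half the anticommutator as product. The non-zero products of basis vectors are
\[
a^2=a,\qquad am=\tfrac12m,\qquad an=\tfrac12n,\qquad zm=\tfrac12n.
\]
Then $V^2=\langle a,m,n\rangle\neq V$, so there is no unit. As $\Ann(V)=0$, the algebra is admissible. Its inner derivations are the matrix commutators with elements of $\langle m,n\rangle$, so an inner derivation which kills $a$ is zero.

Let $T\in M_0(V)$. Since $L_a$ is invertible on $V^2$, we may subtract an element of $L_V$ and assume $Ta=0$. Then $[T,L_a]=0$ by (M2). So $T$ preserves $\langle m,n\rangle$, and $Tz\in\mK z\cap V^2=0$. The inner derivation $[T,L_z]$ kills $a$, whence $T(zm)=zT(m)$. Evaluating (M2) for the pair $m,z$ on $a$ gives $T(zm)=-zT(m)$. Thus $Tn=0$ and $Tm\in\mK n$, which means $T\in\mK L_z$.

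We conclude that $M_0(V)=L_V$. By Theorem~\ref{ThmKoAdm}, the natural map $\tKo(V)\to\Der(\Ko(V))$ is an isomorphism.

\begin{thebibliography}{MPV}

\bibitem[BC]{BC} S.~Barbier and K.~Coulembier, \emph{On structure and TKK algebras for Jordan superalgebras}, Comm. Algebra \textbf{46} (2018), 684--704; arXiv:1609.00271.

\bibitem[Be]{Benkart} G.~Benkart, \emph{Derivations and invariant forms of Lie algebras graded by finite root systems}, Canad. J. Math. \textbf{50} (1998), 225--241.

\bibitem[BS]{BS} G.~Benkart and O.~Smirnov, \emph{Lie algebras graded by the root system $BC_1$}, J. Lie Theory \textbf{13} (2003), 91--132.

\bibitem[CK]{CK} N.~Cantarini and V.~G.~Kac, \emph{Classification of linearly compact simple Jordan and generalized Poisson superalgebras}, J. Algebra \textbf{313} (2007), 100--124; arXiv:math/0608390.

\bibitem[Ed]{Edwards} C.~M.~Edwards, \emph{Multipliers of JB-algebras}, Math. Ann. \textbf{249} (1980), 265--272.

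\bibitem[GG]{GG} E.~Garc\'ia and M.~G\'omez Lozano, \emph{Jordan systems of Martindale-like quotients}, J. Pure Appl. Algebra \textbf{194} (2004), 127--145.

\bibitem[Ja]{Jacobson} N.~Jacobson, \emph{Structure and representations of Jordan algebras}, Amer. Math. Soc. Colloq. Publ. 39, Providence, RI, 1968.

\bibitem[Ka]{Kantor} I.~L.~Kantor, \emph{Classification of irreducible transitive differential groups}, Dokl. Akad. Nauk SSSR \textbf{158} (1964), 1271--1274.

\bibitem[Ko]{Koecher} M.~Koecher, \emph{Imbedding of Jordan algebras into Lie algebras I}, Amer. J. Math. \textbf{89} (1967), 787--816.

\bibitem[MPV]{MPV} M.~Mancini, F.~Piazza and C.~Vienne, \emph{On the representability of actions of unital algebras}, arXiv:2503.04488.

\bibitem[Ma]{Martinez} C.~Mart\'inez, \emph{The ring of fractions of a Jordan algebra}, J. Algebra \textbf{237} (2001), 798--812.

\bibitem[SS]{SS} J.~S\'anchez Ortega and M.~Siles Molina, \emph{Algebras of quotients of graded Lie algebras}, J. Algebra \textbf{323} (2010), 2002--2015; arXiv:0912.1764.

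\bibitem[Ti]{Tits} J.~Tits, \emph{Une classe d'alg\`ebres de Lie en relation avec les alg\`ebres de Jordan}, Indag. Math. \textbf{24} (1962), 530--535.

\bibitem[Ze]{Zelmanov} E.~I.~Zelmanov, \emph{On the solvability of Jordan nil-algebras}, Siberian Adv. Math. \textbf{1} (1991), 185--203.

\end{thebibliography}

\end{document}
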